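\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{pf}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\par\medskip}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sparse Wavelet Approximation with the\\ Weak Chebyshev Greedy Algorithm in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Chebyshev greedy algorithm (WCGA) is the Banach space form of orthogonal matching pursuit. We prove that for the Haar basis of $L_p$, $2<p<\infty$, it comes within a factor $1+\varepsilon$ of the best $m$-term error after $O(m)$ iterations, and we find the sharp dependence on $\varepsilon$. This settles a problem posed by Temlyakov in 2003, for which the best known bound was $O(m^{2-2/p})$. The upper bound also holds for compactly supported wavelets in any dimension. In contrast, $O(m)$ iterations do not suffice for the tensor product Haar basis when $p\neq2$. We also determine the number of iterations needed by the worst unconditional basis of $L_p$.
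\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and $p'=p/(p-1)$. Let $\Psi=\{\psi_i\}$ be a normalized basis of a real $L_p$ space, whose norm we write as $\|\cdot\|$. The smallest error with which a function $f$ can be represented by $m$ basis functions is
\[
\sigma_m(f)=\inf\Big\{\Big\|f-\sum_{i\in T}c_i\psi_i\Big\| : \#T\le m,\ c_i\in\Real\Big\}.
\]
A general method for finding a good set $T$ is to add one index at a time, guided by the gradient of the error, and to refit all coefficients after each addition. In Hilbert space this is orthogonal matching pursuit (OMP). In Banach space it is the weak Chebyshev greedy algorithm (WCGA) of \cite{Tem01}. Let $f_n$ denote its residual after $n$ iterations. The basis is called \emph{almost greedy with respect to the WCGA} if there are constants $C$ and $K$ with
\begin{equation}
\|f_{Cm}\|\le K\sigma_m(f)\qquad\text{for all $f$ and $m$}. \label{eq:ag}
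\end{equation}

Zhang \cite{Zhang11} proved an inequality of this type for OMP under the restricted isometry property. Temlyakov had earlier asked whether (\ref{eq:ag}) holds for the Haar basis of $L_p$ \cite[Open Problem 7.2]{Tem03}, and he later proved it for $1<p\le2$ \cite{Tem14}. For $p>2$ the known analysis requires on the order of $m^{2/p'}$ iterations \cite{Tem14,DGHKT21}, and the question is listed again as Open Problem 26 in \cite{Tem25}. Our main purpose is to answer it affirmatively. We also answer two other questions from that list, concerning the tensor product Haar basis and arbitrary unconditional bases.

\section{Main Result}

Put $Jv=|v|^{p-1}\operatorname{sgn}v$ and $\ip{u}{v}=\int uv$, so that $pJv$ is the gradient of $\|v\|^p$. Let $c_i(v)$ be the coefficients of $v$ in the basis $\Psi$, and write
\[
\gamma(v)=\sup_i|\ip{Jv}{\psi_i}|,\qquad |v|_1=\sum_i|c_i(v)| .
\]
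The algorithm is given in Figure~\ref{fig:wcga}. If a residual vanishes, all later iterates are taken equal to the current one. The refitting step guarantees
\begin{equation}
\ip{Jf_n}{\psi_i}=0\qquad(i\in\Lambda_n), \label{eq:orth}
\end{equation}
so no index is selected twice. We abbreviate
\[
e_n=\|f_n\|,\qquad E_n=e_n^p,\qquad \delta_n=E_n-E_{n+1},\qquad \gamma_n=\gamma(f_n).
\]
By \emph{step $n$} we mean the passage from $f_n$ to $f_{n+1}$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.75\linewidth}
Input: $f\in L_p$, a basis $\Psi$, a weakness parameter $t\in(0,1]$\\
set $\Lambda_0=\emptyset$, $G_0=0$, $f_0=f$\\
{\bf for} $n=0,1,2,\ldots$ as long as $f_n\neq0$\\
\hspace*{1.5em}choose any $i_n$ with $|\ip{Jf_n}{\psi_{i_n}}|\ge t\,\gamma(f_n)$\\
\hspace*{1.5em}set $\Lambda_{n+1}=\Lambda_n\cup\{i_n\}$\\
\hspace*{1.5em}set $G_{n+1}=\arg\min\{\|f-G\|: G\in\spn\{\psi_i:i\in\Lambda_{n+1}\}\}$\\
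\hspace*{1.5em}set $f_{n+1}=f-G_{n+1}$\\
{\bf end}
\end{minipage}}
\caption{Weak Chebyshev Greedy Algorithm (WCGA)}
\label{fig:wcga}
\end{figure}

\begin{definition}[Iteration Count]
For $m\ge1$ and $K>1$, let $N_\Psi(m,K)$ be the least $N$ such that $\|f_N\|\le K\sigma_m(f)$ for every $f$ and every run of the algorithm.
\end{definition}

Taking an $f$ with $m$ terms shows that $N_\Psi(m,K)\ge m$. All our lower bounds use runs that select an exact maximizer, so they hold for every $t$. Constants in $\lesssim$ and $\asymp$ may depend on $p$, $t$ and $\Psi$, and also on $K$ in statements about a fixed $K$. They never depend on $f$, $m$ or $\varepsilon$. The exponent
\[
\beta=p'\Big|\frac12-\frac1p\Big|=\frac{|p-2|}{2(p-1)}
\]
occurs throughout.

All bases considered here are unconditional. This means that every coordinate projection has norm at most some $U\ge1$. By Khintchine's inequality,
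\begin{equation}
\Big\|\sum_i c_i\psi_i\Big\|\asymp\Big\|\Big(\sum_i c_i^2\psi_i^2\Big)^{1/2}\Big\| . \label{eq:square}
\end{equation}
Define $\nu(k)=\sup\{\sum_{i\in\Gamma}|c_i(v)|:\#\Gamma\le k,\ \|v\|\le1\}$. For $p\ge2$ the right side of (\ref{eq:square}) is at least $(\sum|c_i|^p)^{1/p}$, and hence
\begin{equation}
\nu(k)\lesssim k^{1/p'}\qquad(p\ge2). \label{eq:nu}
\end{equation}

The main theorem needs one more property. Roughly, it says that a sparse function can be cut into pieces that each have a small $\ell_1$ norm, without cutting a typical basis function into many significant pieces.

\begin{definition}[Localized Basis] \label{def:loc}
Let $p>2$. A normalized unconditional basis of $L_p$ is \emph{localized} if there is a constant $B$ with the following property. For every finite nonempty index set $\Lambda$ there are finitely many disjoint measurable sets $Q$, called cells, such that each $\psi_i$, $i\in\Lambda$, vanishes outside their union, and:
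\begin{itemize}
\item[(L1)] for every cell $Q$ and every $v\in\spn\{\psi_i:i\in\Lambda\}$ there is a function $\tilde v$ vanishing outside $Q$ with
\[
\|v\one_Q-\tilde v\|\le\tfrac14\|v\one_Q\|,\qquad |\tilde v|_1\le B\|v\one_Q\| ;
\]
\item[(L2)] $\sum_{i\in\Lambda}\sum_Q\|\psi_i\one_Q\|^2\le B\,\#\Lambda$;
\item[(L3)] $\sum_Q\big(\sum_{i\in\Gamma}\|\psi_i\one_Q\|^2\big)^{p/2}\le B\,\#\Gamma$ for every $\Gamma\subset\Lambda$.
\end{itemize}
\end{definition}

For a dyadic interval $I$, let $h_I$ equal $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The Haar basis $\cH$ of $L_p[0,1]$ consists of the constant $1$ and the functions $H_I=|I|^{-1/p}h_I$. By a \emph{compactly supported wavelet basis} we mean an unconditional basis of $L_p(\Real^d)$ obtained by normalizing the wavelets $\psi^e(2^jx-k)$, $j\in\mathbb Z$, $k\in\mathbb Z^d$, $1\le e<2^d$, of an orthonormal multiresolution analysis $(V_j)$ whose scaling function $\phi$ and wavelets $\psi^e$ are bounded and compactly supported. The Haar and Daubechies wavelets are examples \cite{Woj97}.

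\begin{proposition} \label{prop:loc}
For $p>2$, the Haar basis $\cH$ and every compactly supported wavelet basis are localized.
\end{proposition}
\begin{pf}
\emph{The Haar basis.} Cut $[0,1]$ at the endpoints and midpoints of the intervals in $\Lambda$. This gives at most $3\#\Lambda+1$ intervals $Q$, on each of which $v$ is constant. The coefficient of $H_I$ in $\one_Q$ has modulus at most $|I|^{-1/p'}\min(|I|,|Q|)$, and it is nonzero for at most two $I$ of each length. The coefficient of the constant is $|Q|$. Thus $|\one_Q|_1\lesssim|Q|^{1/p}$, and (L1) holds with $\tilde v=v\one_Q$.

For $I\in\Lambda$, the norm $\|H_I\one_Q\|$ equals $(|Q|/|I|)^{1/p}$ if $Q\subset I$ and is zero otherwise. Summing a geometric series gives
\[
\sum_{i\in\Gamma}\|\psi_i\one_Q\|^2\lesssim\max_{i\in\Gamma}\|\psi_i\one_Q\|^2\le1 .
\]
Now (L2) follows from the number of cells, and (L3) follows from $\sum_Q\|\psi_i\one_Q\|^p=1$.

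\emph{Wavelets.} A dyadic cube $R$ of side $2^{-j}$ has level $j(R)=j$. Write $j(i)$ for the level of $\psi_i$, and say that $i\in\Lambda$ \emph{meets} $R$ if $\|\psi_i\one_R\|>0$. Call $R$ \emph{active} if $j(R)\ge\min_\Lambda j(i)$ and some $i\in\Lambda$ with $j(i)\ge j(R)$ meets $R$. The active cubes form a finite forest whose roots have level $\min_\Lambda j(i)$. The cells are the inactive children of active cubes. They tile the union of the roots.

On a cell $Q$, the function $v$ agrees with a member of $V_{j(Q)}$. After $Q$ is mapped to the unit cube, $v\one_Q$ therefore lies in the fixed finite-dimensional space $Y=V_0|_{[0,1]^d}$. The function $\phi_{j,k}=2^{jd/p}\phi(2^j\cdot-k)$ has no wavelet coefficients at levels $l\ge j$. At each level $l<j$ it has $O(1)$ nonzero coefficients, each of size $O(2^{-(j-l)d/p'})$. Hence $|\phi_{j,k}|_1\lesssim1$ uniformly in $j$ and $k$. Finite combinations of the $\phi_{j,k}$, $j\ge0$, that vanish outside the unit cube are dense in $L_p([0,1]^d)$. To see this, project a continuous function with compact support in the open cube onto $V_j$ and let $j\to\infty$. By compactness, finitely many such combinations approximate the whole unit sphere of $Y$ to within $1/4$. Mapping back to $Q$ proves (L1).

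If $i$ meets a cell $Q$, then $j(i)<j(Q)$ and $\|\psi_i\one_Q\|^p\lesssim2^{dj(i)}|Q|$. Only $O(1)$ indices of each level meet $Q$, so
\[
\Big(\sum_{i\in\Gamma}\|\psi_i\one_Q\|^2\Big)^{p/2}\lesssim\sum_{i\in\Gamma:\ i\text{ meets }Q}2^{dj(i)}|Q| .
\]
The cells met by $i$ have total volume $O(2^{-dj(i)})$, which gives (L3).

For (L2), put $\tau=2^{-2d/p}<1$. For an active cube $R$ let
\[
s(R)=\sum_{i\text{ meets }R,\ j(i)\le j(R)}\tau^{j(R)-j(i)}\lesssim1 .
\]
The left side of (L2) is $O(\sum_Rs(R))$, since each cell has an active parent. Let $a(R)$ count the indices of level $j(R)$ that meet $R$, so that $\sum_Ra(R)\lesssim\#\Lambda$. Let $b(R)$ count the active children of $R$. Every leaf of the forest has $a(R)\ge1$, and $\sum_R(b(R)-1)_+$ is at most the number of leaves. Thus $\sum_R(b(R)-1)_+\lesssim\#\Lambda$. Finally, $s(R)\le a(R)+\tau s(\text{parent of }R)$, where the last term is absent for a root. Therefore
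\[
\sum_Rs(R)\le\sum_Ra(R)+\tau\sum_Rb(R)s(R)\le C\,\#\Lambda+\tau\sum_Rs(R),
\]
and (L2) follows.
\end{pf}

We can now state the main result.

\begin{theorem} \label{thm:main}
Let $2<p<\infty$ and let $\Psi$ be a localized basis of $L_p$. For all $m\ge1$ and $0<\varepsilon\le1$,
\[
N_\Psi(m,1+\varepsilon)\lesssim m\,\varepsilon^{-\beta}.
\]
\end{theorem}
\begin{pf}
We compare upper and lower bounds on the gradients $\gamma_n$, which are proved in the appendix. Fix an $m$-term sum $\Phi$ and put $\sigma=\|f-\Phi\|$. Suppose that $e_n>(1+\varepsilon)\sigma$ for all $n<N$. It suffices to show that $N\lesssim m\varepsilon^{-\beta}$, since we may then take the infimum over $\Phi$.

Lemma~\ref{lem:local} gives a set $\cG$ containing at least half of the steps $0,\ldots,N-1$ such that every nonempty $A\subset\cG$ satisfies
\begin{equation}
\min_{n\in A}\gamma_n\lesssim(\#A)^{-1/p'}\Big(\sum_{n\in A}\delta_n\Big)^{1/2}E_{\min A}^{\,1/2-1/p}. \label{eq:avg}
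\end{equation}
We count the members of $\cG$.

First consider the steps with $e_n>2\sigma$. Lemma~\ref{lem:charge}, with $K=2$, divides them into phases $P_j$ on which $e_n$ varies by at most a factor $2$. Together with (\ref{eq:nu}), it gives integers $m_j$ such that
\[
\sum_jm_j\lesssim m,\qquad \gamma_n\gtrsim m_j^{-1/p'}e_n^{p-1}\quad(n\in P_j).
\]
Apply (\ref{eq:avg}) to $A=P_j\cap\cG$, using $\sum_A\delta_n\le E_{\min A}$. This gives $\#(P_j\cap\cG)\lesssim m_j$. These phases therefore contain $O(m)$ members of $\cG$.

In the remaining steps, $\Delta_n=E_n-\sigma^p$ lies between $\varepsilon\sigma^p$ and $2^p\sigma^p$. Group these steps by the integer $l\ge0$ for which
\[
2^l\varepsilon\sigma^p<\Delta_n\le2^{l+1}\varepsilon\sigma^p .
\]
There are $O(\ln(2/\varepsilon))$ groups, each made of consecutive steps. Let $A$ consist of the members of $\cG$ in group $l$, except the last one. Then $\sum_A\delta_n\le2^{l+1}\varepsilon\sigma^p$. If $A$ is nonempty, Lemma~\ref{lem:excess} and (\ref{eq:avg}) give
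\[
(2^l\varepsilon\sigma^p/m)^{1/p'}\lesssim(\#A)^{-1/p'}(2^l\varepsilon\sigma^p)^{1/2}(\sigma^p)^{1/2-1/p},
\]
that is, $\#A\lesssim m(2^l\varepsilon)^{-\beta}$. Summing over $l$, we obtain
\[
N\le2\,\#\cG\lesssim m+m\varepsilon^{-\beta}+\ln(2/\varepsilon)\lesssim m\varepsilon^{-\beta}.
\]
\end{pf}

For the Haar basis the bound is sharp in both parameters. In particular, the factor $1+\varepsilon$ cannot be replaced by $1$.

\begin{corollary} \label{cor:haar}
For $2<p<\infty$, the Haar basis and every compactly supported wavelet basis are almost greedy with respect to the WCGA. Moreover,
\[
N_{\cH}(m,1+\varepsilon)\asymp m\,\varepsilon^{-\frac{p-2}{2(p-1)}}\qquad(m\ge1,\ 0<\varepsilon\le1).
\]
\end{corollary}
\begin{pf}
The upper bounds follow from Proposition~\ref{prop:loc} and Theorem~\ref{thm:main}. The lower bound is Lemma~\ref{lem:sharp}.
\end{pf}

Without localization, a variant of the argument still gives a nearly linear bound.

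\begin{theorem} \label{thm:log}
Let $2<p<\infty$, $\alpha\ge0$ and $K>1$. Let $\Psi$ be a normalized unconditional basis of $L_p$ such that
\begin{equation}
\Big\|\sum_{i\in\Gamma}\psi_i\Big\|\lesssim(\#\Gamma)^{1/p}(\ln2\#\Gamma)^\alpha \label{eq:dem}
\end{equation}
for all finite nonempty $\Gamma$. Then $N_\Psi(m,K)\lesssim m(\ln2m)^{p'\alpha+2\beta}$.
\end{theorem}
\begin{pf}
Fix an $m$-term sum $\Phi$ and take $P_j$ and $m_j$ from Lemma~\ref{lem:charge}. If $P_j$ contains $M$ consecutive steps, then (\ref{eq:nu}) and Lemma~\ref{lem:chain} give
\[
Mm_j^{-1/p'}\lesssim M^{1/p}(\ln2M)^{\alpha+1-2/p},\qquad\text{so}\qquad M\lesssim m_j(\ln2M)^{p'\alpha+2\beta}.
\]
Since $m_j\le m$, this forces $\ln2M\lesssim\ln2m$. Now sum over $j$.
\end{pf}

Theorem~\ref{thm:log} applies with $\alpha=0$ to every greedy basis of $L_p[0,1]$, that is, every unconditional basis in which sums of equally many basis functions have comparable norms. Indeed, every normalized unconditional basis of $L_p[0,1]$ has a subsequence equivalent to the unit vectors of $\ell_p$ \cite{KP62}. For these bases, $O(m(\ln2m)^{(p-2)/(p-1)})$ iterations suffice.

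Next consider the tensor product basis $\cH^d=\cH\otimes\cdots\otimes\cH$ of $L_p([0,1]^d)$, which is unconditional for $1<p<\infty$. We use the following estimate from \cite{Woj00}. If $2\le q<\infty$ and the basis is normalized in $L_q$, then any $k$ distinct members satisfy
\begin{equation}
\|\pm\psi_1\pm\cdots\pm\psi_k\|_q\lesssim k^{1/q}(\ln2k)^{(d-1)(1/2-1/q)}. \label{eq:woj}
\end{equation}

\begin{theorem} \label{thm:tensor}
Let $d\ge2$ and $K>1$. If $1<p<2$, then
\[
N_{\cH^d}(m,K)\asymp m(\ln2m)^{(d-1)\beta}.
\]
If $2<p<\infty$, then
\[
m(\ln2m)^{(d-1)\beta}\lesssim N_{\cH^d}(m,K)\lesssim m(\ln2m)^{(d+1)\beta}.
\]
In particular, $\cH^d$ is not almost greedy with respect to the WCGA for any $p\neq2$.
\end{theorem}
\begin{pf}
For $p>2$, the upper bound follows from Theorem~\ref{thm:log} and (\ref{eq:woj}). For $p<2$, the coefficient functionals are the Haar functions normalized in $L_{p'}$, so (\ref{eq:woj}) gives $\nu(k)^{p'}\lesssim k(\ln2k)^{(d-1)\beta}$. Lemmas~\ref{lem:step} and~\ref{lem:charge} give $\delta_n\gtrsim E_n\nu(m_j)^{-p'}$ on $P_j$. Hence $\#P_j\lesssim\nu(m_j)^{p'}$, and we sum over $j$.

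For the lower bounds we may assume that $m$ is large. Let $\xi_k$ be $k^{-1/p}$ times a sum of $k$ disjointly supported normalized Haar functions, each with mean zero in $x_1$. The map $J$ takes a normalized Haar function to its coefficient functional. Therefore
\begin{equation}
\|\xi_k\|=1,\qquad|\xi_k|_1=k^{1/p'},\qquad\gamma(\xi_k)=k^{-1/p'},\qquad\sigma_k(\xi_{2k})\gtrsim1. \label{eq:xi}
\end{equation}
We also use the function $\Theta$ of Lemma~\ref{lem:layer}. It has $M=\lambda2^\ell$ terms, where $\lambda\asymp\ell^{d-1}$. Below, $c$ is a sufficiently small positive constant.

For $p>2$, apply Lemma~\ref{lem:hide} with $u=\Theta$, $N=M/2$ and $g=\Phi=(K\|\Theta\|+1)\xi_m$. We have $\gamma(g)\asymp m^{-1/p'}$ and $\sigma_N(u)^p/|u|_1\gtrsim M^{-1/p'}\lambda^{1/2-1/p}$. The hypotheses thus hold if $M\le cm\lambda^\beta$. The largest such $\ell$ has $\ell\asymp\ln m$ and $M\asymp m\lambda^\beta$, as required.

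For $p<2$, take the largest $\ell$ with $M\le m$. Since $\|\Theta\|\gtrsim1$, we can fix $\eta>0$ such that $\|\Theta\|-\eta>2K\eta$ for all $\ell$ and all signs in the definition of $\Theta$. Take $\Phi=\Theta$ and $g$ from Lemma~\ref{lem:layer}(b), and let $u=\eta\xi_{2N}$. Now $\gamma(g)\lesssim M^{-1/p'}\lambda^{1/2-1/p}$ and $\sigma_N(u)^p/|u|_1\gtrsim N^{-1/p'}$. Lemma~\ref{lem:hide} therefore applies whenever $N\le cM\lambda^\beta$. Since $M\asymp m$ and $\ell\asymp\ln m$, the proof is complete.
\end{pf}

For every unconditional basis of $L_p$ and a suitable $K$, it is known that $N_\Psi(m,K)\lesssim m^{\max(2/p',\,p'/2)}$ \cite[Example 3]{Tem14}. Open Problem 29 of \cite{Tem25} asks for the best bound valid for all such bases. The next result shows that the known bound is the answer.

\begin{theorem} \label{thm:worst}
For every $1<p<\infty$ there is a normalized unconditional basis $\Psi$ of $L_p[0,1]$ such that $N_\Psi(m,K)\gtrsim m^{\max(2/p',\,p'/2)}$ for every fixed $K>1$.
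\end{theorem}
\begin{pf}
The case $p=2$ is trivial. Otherwise let $\Psi$ consist of a rescaled copy of $\cH$ on $[0,1/2)$ and a rescaled copy of the basis $\mathcal W$ of Lemma~\ref{lem:rad} on $[1/2,1)$. The first half carries the functions $\xi_k$ of (\ref{eq:xi}), and the second carries the functions $\zeta_k$ of Lemma~\ref{lem:rad}. Fix a large constant $C$ depending on $p$ and $K$.

For $p>2$, apply Lemma~\ref{lem:hide} with $u=\zeta_{2N}$ and $g=\Phi=C\xi_m$. Its hypotheses hold if $m^{-1/p'}\le cN^{-1/2}$. For $p<2$, apply it with $u=\xi_{2N}$ and $g=\Phi=C\zeta_m$. Its hypotheses hold if $m^{-1/2}\le cN^{-1/p'}$.
\end{pf}

\section{Discussion}

Corollary~\ref{cor:haar}, together with the case $p\le2$ from \cite{Tem14}, shows that the Haar basis is almost greedy with respect to the WCGA for all $1<p<\infty$. For this basis, keeping the $m$ largest coefficients is already known to be nearly optimal \cite{Tem98}. The interest of the WCGA is that it is defined for any dictionary and uses no coefficient expansion. Our result shows that for wavelets this generality costs only a constant factor in the number of terms.

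The counting argument comes from Zhang \cite{Zhang11}. His idea is that, at a given error level, only part of the missing support of the target matters. The iterations spent at that level can then be charged to target coordinates that the algorithm is about to capture. Livshitz and Temlyakov \cite{LT14} and Temlyakov \cite{Tem14} carried this idea to Banach spaces. Lemma~\ref{lem:charge} is a version of it in which a telescoping sum replaces the induction on the support. We state it as a lower bound on gradients, with no assumption on the progress made by any single step. This allows us to discard half of the steps, wherever they occur in the run.

Earlier analyses bound the progress of every step separately. For $p>2$, the smoothness of $L_p$ gives a relative decrease of order $(\gamma_n/e_n^{p-1})^2$, which leads to $m^{2/p'}$ iterations. Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov \cite{DGHKT21} observed that a smaller exponent in this inequality gives fewer iterations, and they obtained such exponents in sequence spaces. For the Haar basis in the $L_p$ norm no smaller exponent is available, since the example in Lemma~\ref{lem:sharp} has gradient of order $b$ and gain of order $b^2$. The main new ingredient here is Lemma~\ref{lem:local}, which recovers the exponent $p'$ on average. It tests the gradient against a cut-off function, in the manner of a Caccioppoli inequality, to control where later residuals can concentrate. Lemma~\ref{lem:chain} obtains weaker control by the classical Rademacher--Menshov argument \cite{KS89}.

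The authors of \cite{DGHKT21} also proved the bound $O(m^{2/p'})$ for greedy bases when $p>2$, and they asked whether its power can be lowered. Theorem~\ref{thm:log} lowers it to $1$, up to a logarithmic factor. For $\cH^d$ with $p<2$, the upper bound in Theorem~\ref{thm:tensor} is not new: for a suitable $K$ it follows from \cite[Theorem 2.8]{Tem14} and (\ref{eq:woj}). A matching lower bound was proved in \cite{DGHKT21} after replacing the $L_p$ norm by the equivalent square function norm. That replacement changes the algorithm, and in particular it makes each refit a coordinate projection. Our lower bounds borrow from \cite{DGHKT21} the idea of two competing blocks, but they hold for the usual norm and on both sides of $p=2$.

Two questions are left open. For $\cH^d$ with $d\ge2$ and $p>2$, our bounds differ by the factor $(\ln2m)^{(p-2)/(p-1)}$. We also do not know whether this factor is needed for a general greedy basis.

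\appendices
\section{Technical Lemmas}

The first five lemmas concern an arbitrary run of the WCGA for a normalized unconditional basis. The last four give the lower bounds. We begin with the gain of a single step.

\begin{lemma} \label{lem:step}
Suppose $f_n\ne0$. If $p\le2$, then $\gamma_n\lesssim\delta_n^{1/p'}$. If $p>2$, then
\[
\gamma_n\lesssim\delta_n^{1/p'}+(w_n\delta_n)^{1/2},\qquad\text{where}\quad w_n=\int|f_n|^{p-2}\psi_{i_n}^2 .
\]
\end{lemma}
\begin{pf}
For $p>2$, Taylor's formula gives
\[
|a+b|^p\le|a|^p+p(Ja)b+C(|a|^{p-2}b^2+|b|^p).
\]
Apply this to $f_n\pm s\psi_{i_n}$, with the sign that makes the linear term negative. Since $E_{n+1}\le\|f_n\pm s\psi_{i_n}\|^p$, we obtain
\[
pt\gamma_n\le\delta_n/s+C(w_ns+s^{p-1})\qquad(s>0).
\]
In particular $\delta_n>0$. Take $s=\min(\delta_n^{1/p},(\delta_n/w_n)^{1/2})$. For $p\le2$, the function $J$ is H\"older continuous of order $p-1$. The scalar inequality then holds without the term $|a|^{p-2}b^2$, and we take $s=\delta_n^{1/p}$.
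\end{pf}

A step can be slow only if $w_n$ is large, that is, if the residual is concentrated where the new basis function lives. The next two lemmas limit how often this happens.

\begin{lemma} \label{lem:local}
Let $p>2$, let $\Psi$ be localized, and suppose $f_{N-1}\ne0$. There is a set $\cG\subset\{0,\ldots,N-1\}$ with $\#\cG\ge N/2$ such that every nonempty $A\subset\cG$ satisfies
\[
\sum_{n\in A}\gamma_n\lesssim(\#A)^{1/p}\Big(\sum_{n\in A}\delta_n\Big)^{1/2}E_{\min A}^{\,1/2-1/p}.
\]
\end{lemma}
\begin{pf}
Take the cells for $\Lambda=\Lambda_N$ and put $a_{n,Q}=\|\psi_{i_n}\one_Q\|^2$. Let $\cG$ be the set of $n<N$ with $\sum_Qa_{n,Q}\le2B$. By (L2), $\#\cG\ge N/2$.

Fix $A\subset\cG$, and let $k=\min A$ and $n\in A$. For a cell $Q$ put $x=\|f_n\one_Q\|$ and $y=\|f_k\one_Q\|$. The function $v=f_k-f_n$ lies in $\spn\{\psi_i:i\in\Lambda_N\}$, and $\|v\one_Q\|\le x+y$. With $\tilde v$ from (L1),
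\begin{align*}
x^p&=\ip{Jf_n}{f_k\one_Q}-\ip{Jf_n}{v\one_Q-\tilde v}-\ip{Jf_n}{\tilde v}\\
&\le x^{p-1}y+\tfrac14x^{p-1}(x+y)+B\gamma_n(x+y).
\end{align*}
If $x>4y$, this yields $\frac7{16}x^{p-1}\le\frac54B\gamma_n$. In all cases, therefore,
\[
\|f_n\one_Q\|\le\max\big(4\|f_k\one_Q\|,\ (3B\gamma_n)^{1/(p-1)}\big).
\]
Apply H\"older's inequality on each cell. Since $n\in\cG$ and $2\beta=(p-2)/(p-1)$,
\[
w_n\le\sum_Q\|f_n\one_Q\|^{p-2}a_{n,Q}\lesssim z_n+\gamma_n^{2\beta},\qquad\text{where}\quad z_n=\sum_Q\|f_k\one_Q\|^{p-2}a_{n,Q}.
\]
Lemma~\ref{lem:step} now gives $\gamma_n\lesssim\delta_n^{1/p'}+(z_n\delta_n)^{1/2}+\gamma_n^\beta\delta_n^{1/2}$. As $1-\beta=p'/2$, Young's inequality absorbs the last term, leaving
\begin{equation}
\gamma_n\lesssim\delta_n^{1/p'}+(z_n\delta_n)^{1/2}. \label{eq:frozen}
\end{equation}
All the $z_n$ involve the same residual $f_k$. H\"older's inequality and (L3) thus give
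\[
\sum_{n\in A}z_n\le\Big(\sum_Q\|f_k\one_Q\|^p\Big)^{1-2/p}\Big(\sum_Q\Big(\sum_{n\in A}a_{n,Q}\Big)^{p/2}\Big)^{2/p}\lesssim E_k^{1-2/p}(\#A)^{2/p}.
\]
Put $D=\sum_A\delta_n$. Summing (\ref{eq:frozen}) and using H\"older's inequality once more,
\[
\sum_{n\in A}\gamma_n\lesssim(\#A)^{1/p}\big(D^{1/p'}+D^{1/2}E_k^{1/2-1/p}\big).
\]
Since $D\le E_k$, the first term in the bracket is at most the second.
\end{pf}

\begin{lemma} \label{lem:chain}
Let $p>2$, assume (\ref{eq:dem}), and suppose $f_{k+M-1}\neq0$. Then
\[
\sum_{n=k}^{k+M-1}\gamma_n\lesssim M^{1/p}(\ln2M)^{\alpha+1-2/p}E_k^{1/p'}.
\]
\end{lemma}
\begin{pf}
The weighted arithmetic-geometric mean inequality gives $p|a|^{p-1}|b|\le(p-2)|a|^p+2|ab|^{p/2}$. Consequently
\[
|b|^p-|a|^p-p(Ja)(b-a)\ge(|b|^{p/2}-|a|^{p/2})^2 .
\]
For $n\le n'$, take $a=f_{n'}$ and $b=f_n$, and integrate. The linear term vanishes by (\ref{eq:orth}). Thus the functions $W_n=|f_n|^{p/2}$ satisfy
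\[
\|W_n-W_{n'}\|_2^2\le E_n-E_{n'}.
\]
Expanding $n-k$ in base two gives the pointwise bound
\[
\max_{k\le n<k+M}W_n\le W_k+\sum_{0\le s\le\log_2M}\Big(\sum_{1\le l\le M/2^s}(W_{k+l2^s}-W_{k+(l-1)2^s})^2\Big)^{1/2}.
\]
By telescoping, each summand has $L_2$ norm at most $E_k^{1/2}$. Hence $f^*=\max_{k\le n<k+M}|f_n|$ satisfies $\|f^*\|^p\lesssim(\ln2M)^2E_k$. By H\"older's inequality, (\ref{eq:square}) and (\ref{eq:dem}),
\[
\sum_nw_n\le\|f^*\|^{p-2}\Big\|\Big(\sum_n\psi_{i_n}^2\Big)^{1/2}\Big\|^2\lesssim E_k^{1-2/p}M^{2/p}(\ln2M)^{2(\alpha+1-2/p)}.
\]
It remains to sum Lemma~\ref{lem:step} over $n$, using H\"older's inequality and $\sum_n\delta_n\le E_k$.
\end{pf}

We turn to lower bounds on the gradient. The first is the charging argument adapted from \cite{Zhang11}.

\begin{lemma} \label{lem:charge}
Let $1<p<\infty$ and $K>1$. Let $\Phi$ be an $m$-term sum and $\sigma=\|f-\Phi\|$. For $j\ge0$ put
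\[
P_j=\{n:\ e_n>K\sigma,\ \ 2^{-j-1}e_0<e_n\le2^{-j}e_0\}.
\]
There are integers $0\le m_j\le m$ with $\sum_jm_j\lesssim m$ such that
\[
\gamma_n\,\nu(m_j)\ge\tfrac14(1-1/K)\,e_n^{p-1}\qquad(n\in P_j).
\]
In particular, $m_j\ge1$ whenever $P_j$ is nonempty.
\end{lemma}
\begin{pf}
Let $T$ be the index set of $\Phi$, and let $\Phi_R$ be the part of $\Phi$ indexed by $R\subset T$. Suppose $e_n\ge\sigma$. Outside $\Lambda_n$, the coefficients of $\Phi$ equal those of $\Phi-G_n$, whose norm is at most $e_n+\sigma\le2e_n$. By (\ref{eq:orth}), for every $R\subset T$,
\begin{equation}
e_n^p=\ip{Jf_n}{f}\le e_n^{p-1}(\sigma+\|\Phi_R\|)+2e_n\gamma_n\,\nu\big(\#(T\setminus(R\cup\Lambda_n))\big). \label{eq:split}
\end{equation}

Set $m_j=0$ when $P_j$ is empty. At most $5+\log_2U$ nonempty phases satisfy $2^{-j-1}e_0<8U\sigma$. For these, set $m_j=m$ and use (\ref{eq:split}) with $R=\emptyset$.

To treat the other phases, let $n_j$ be the first $n$ with $e_n\le2^{-j}e_0$, and put $R_j=T\setminus\Lambda_{n_j}$. If there is no such $n$, put $R_j=\emptyset$. The sets $R_j$ decrease with $j$. When $n_j$ exists, $\Phi_{R_j}$ is a coordinate projection of $\Phi-G_{n_j}$. In either case,
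\[
\|\Phi_{R_j}\|\le U(2^{-j}e_0+\sigma).
\]
Let $L=\lceil\log_2(8U)\rceil$ and set $m_j=\#(R_j\setminus R_{j+L})$. Each index of $T$ is counted for at most $L$ values of $j$, so these $m_j$ add up to at most $Lm$. For $n\in P_j$ we have $T\setminus\Lambda_n\subset R_j$ and $\sigma\le e_n/(8U)$. Hence
\[
\sigma+\|\Phi_{R_{j+L}}\|\le2U\sigma+U2^{1-L}e_n\le e_n/2 .
\]
Now (\ref{eq:split}) with $R=R_{j+L}$ gives $\gamma_n\nu(m_j)\ge e_n^{p-1}/4$.
\end{pf}

\begin{lemma} \label{lem:excess}
If $p>2$ and $\Phi$ is an $m$-term sum, then $E_n-\|f-\Phi\|^p\lesssim m\gamma_n^{p'}$.
\end{lemma}
\begin{pf}
We use the uniform convexity inequality $|b|^p\ge|a|^p+p(Ja)(b-a)+c|b-a|^p$, where $c=c(p)>0$. Take $a=f_n$ and $b=f-\Phi$, and integrate. With $x=\|\Phi-G_n\|$, relations (\ref{eq:orth}) and (\ref{eq:nu}) give
\[
E_n-\|f-\Phi\|^p\le p\ip{Jf_n}{\Phi-G_n}-cx^p\le C\gamma_nm^{1/p'}x-cx^p .
\]
Maximizing over $x\ge0$ proves the claim.
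\end{pf}

In the remaining lemmas, $\rho_s=\sum_{|I|=2^{-s}}h_I$, $s\ge0$, denotes the $s$-th Rademacher function on $[0,1]$.

\begin{lemma} \label{lem:sharp}
If $p>2$ and $0<\varepsilon\le1$, then $N_\cH(m,1+\varepsilon)\gtrsim m\varepsilon^{-\beta}$.
\end{lemma}
\begin{pf}
Let $b=\varepsilon^{1/2}$. Take $m+M$ disjoint dyadic intervals and divide them into a family $\mathcal A$ of size $m$ and a family $\mathcal B$ of size $M$. For large $s$, put
\[
f=b^{1/(p-1)}\sum_{I\in\mathcal A}H_I+\sum_{I\in\mathcal B}\big(|I|^{-1/p}\rho_s\one_I+bH_I\big).
\]
Let $v$ be obtained from $f$ by deleting some of the terms $bH_I$, $I\in\mathcal B$. The function $Jv$ has mean zero on each of the $m+M$ intervals. The pairing $\ip{Jv}{H_I}$ equals $b$ for $I\in\mathcal A$ and $0$ for a deleted $I\in\mathcal B$. For an undeleted $I\in\mathcal B$ it equals
\[
\tfrac12\big((1+b)^{p-1}-(1-b)^{p-1}\big)>b .
\]
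Every other nonzero pairing comes from an interval of length $2^{-s}$ and tends to zero as $s\to\infty$, uniformly in $v$.

Since $Jv$ annihilates the deleted functions, $v$ is the residual of the best approximation to $f$ from their span. For large $s$, exact maximization therefore deletes the $M$ terms $bH_I$ one after another. Thus
\[
\|f_M\|^p=M+mb^{p'},\qquad\sigma_m(f)^p\le\tfrac M2\big((1+b)^p+(1-b)^p\big)\le M(1+Cb^2).
\]
It follows that $\|f_M\|>(1+\varepsilon)\sigma_m(f)$ whenever $M<cm\varepsilon^{p'/2-1}=cm\varepsilon^{-\beta}$.
\end{pf}

The next lemma lets a small function $u$ occupy the algorithm while a nearly sparse function $g$ is ignored. Here and below we use the standard fact that $J:L_p\to L_{p'}$ and its inverse are uniformly continuous on bounded sets.

\begin{lemma} \label{lem:hide}
Let $u\neq0$ be a finite combination of basis functions, let $\Phi$ have at most $m$ terms, and let $g\in L_p$. Assume one of the following:
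\begin{itemize}
\item[(i)] $\Psi=\cH^d$, and every term of $\Phi$ has mean zero in $x_1$;
\item[(ii)] there is a set $S$ such that each basis function vanishes either on $S$ or outside $S$, while $u$ vanishes on $S$ and $g$ vanishes outside $S$.
\end{itemize}
If
\[
\gamma(g)<\sigma_N(u)^p/|u|_1\qquad\text{and}\qquad\|g\|>K(\|g-\Phi\|+\|u\|),
\]
then $N_\Psi(m,K)>N$.
\end{lemma}
\begin{pf}
In case (i), choose a dyadic interval $I_0$ on which $u$ is constant in $x_1$. Call a basis function \emph{forbidden} if its first factor is $H_{I'}$ with $I'\subset I_0$. For a short dyadic interval $I=[a,a+|I|)\subset I_0$, put $S=I\times[0,1]^{d-1}$. Replace $g$ and $\Phi$ by their images under the isometry
\[
v\mapsto|I|^{-1/p}\,v\big((x_1-a)/|I|,x_2,\ldots,x_d\big)\one_S .
\]
The new $\Phi$ still has at most $m$ terms. The restriction to $S$ of any basis function is the image of a basis function, multiplied by a number in $[-1,1]$. Hence $\gamma(g)$ does not increase. Below, $o(1)$ refers to $|I|\to0$, uniformly over the run.

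In case (ii), the forbidden functions are those vanishing outside $S$, and all $o(1)$ terms below are zero.

Run the algorithm on $f=g+u$ with exact maximization. Suppose that $n\le N$ and that $\Lambda_n$ contains no forbidden index. Then $u_n=u-G_n$ satisfies $\sigma_N(u)\le\|u_n\|\le2\|g\|+\|u\|$. In case (i) it is constant in $x_1$ on $I_0$, and in case (ii) it vanishes on $S$. In both cases $\|u_n\one_S\|=o(1)$, and $\ip{Ju_n}{\psi}=0$ for every forbidden $\psi$. Since $f_n=g+u_n$, uniform continuity gives
\[
\|Jf_n-Jg-Ju_n\|_{p'}=o(1).
\]
So $|\ip{Jf_n}{\psi}|\le\gamma(g)+o(1)$ for every forbidden $\psi$. On the other hand, (\ref{eq:orth}) gives
\[
\gamma_n|u|_1\ge\ip{Jf_n}{u}=\ip{Jf_n}{u_n}=\|u_n\|^p+o(1)\ge\sigma_N(u)^p-o(1).
\]
For small $|I|$, the next selected function is therefore not forbidden. By induction, $\Lambda_N$ contains no forbidden index. Hence $\|f_N\|\ge\|f_N\one_S\|\ge\|g\|-o(1)$, whereas $\sigma_m(f)\le\|g-\Phi\|+\|u\|$.
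\end{pf}

For the tensor product basis we use all dyadic rectangles of a given volume. Let $d\ge2$ and $\ell\ge1$. Let $\mathcal K$ be the set of $k\in\mathbb Z_{\ge0}^d$ with $k_1+\cdots+k_d=\ell$, and put $\lambda=\#\mathcal K\asymp\ell^{d-1}$ and $M=\lambda2^\ell$. Given signs $\theta_k$, define
\[
y_k(x)=\theta_k\,\rho_{k_1}(x_1)\cdots\rho_{k_d}(x_d),\qquad\Theta=\lambda^{-1/2}\sum_{k\in\mathcal K}y_k .
\]

\begin{lemma} \label{lem:layer}
(a) The function $\Theta$ has $M$ terms in $\cH^d$, each with mean zero in $x_1$. Uniformly in $\ell$ and in the signs, $\|\Theta\|_q\asymp1$ for each fixed $1<q<\infty$, and
\[
|\Theta|_1=M^{1/p'}\lambda^{1/p-1/2},\qquad\sigma_{M/2}(\Theta)\gtrsim1 .
\]
(b) Let $p<2$ and $\eta>0$. There is a constant $C_\eta$ such that, for all large $\ell$, one can choose the signs and a function $g$ with
\[
\|g-\Theta\|\le\eta,\qquad\gamma(g)\le C_\eta M^{-1/p'}\lambda^{1/2-1/p}.
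\]
\end{lemma}
\begin{pf}
(a) Each of the $M$ coefficients has modulus $\lambda^{-1/2}2^{-\ell/p}$, which gives $|\Theta|_1$. The square function in (\ref{eq:square}) is identically $1$, so $\|\Theta\|_q\asymp1$. After at most $M/2$ terms are deleted, the square function is at most $1$ and its square has integral at least $1/2$. Its $L_p$ norm is then bounded below, and unconditionality gives the last claim.

(b) Fix a small $\tau>0$. Replacing $J$ by a linear function near the origin gives an odd function $F:\Real\to\Real$ with $\sup|F-J|\le\tau$ and a finite Lipschitz constant $L=L(\tau)$. On the cube $\{-1,1\}^{\mathcal K}$, symmetry gives a Walsh expansion of the form
\[
F\Big(\lambda^{-1/2}\sum_kz_k\Big)=\sum_{S\subset\mathcal K}a_{\#S}\prod_{k\in S}z_k,\qquad a_0=0 .
\]
Changing one $z_k$ changes the left side by at most $2L\lambda^{-1/2}$. Apply Parseval's identity to these differences and sum over $k$. With $\omega_q=\binom\lambda qa_q^2$, this yields
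\begin{equation}
\sum_qq\,\omega_q\le L^2 . \label{eq:infl}
\end{equation}
Substituting $z_k=y_k(x)$ and writing $y_S=\prod_{k\in S}y_k$, we get
\[
F(\Theta)=\kappa\Theta+Z,\qquad|\kappa|=\omega_1^{1/2}\le L,\qquad Z=\sum_{\#S\ge2}a_{\#S}\,y_S .
\]

Let $s=\lceil\sqrt\ell\,\rceil$, and let $P$ be the coordinate projection onto the Haar functions whose supports have volume at least $2^{-\ell-s}$. Call $S$ \emph{separated} if any two of its members differ by more than $s$ in every coordinate. Suppose that $S$ is separated and $\#S\ge2$, and let $k^*$ be its coordinatewise maximum. Then $y_S$ is a combination of Haar functions on rectangles with sides $2^{-k^*_1},\ldots,2^{-k^*_d}$. Since $\sum_ik_i^*>\ell+s$, we have $Py_S=0$.

At most $(\ell+1)^{d-2}$ members of $\mathcal K$ have a prescribed value in a given coordinate. By the union bound, the proportion $\pi_q$ of $q$-element sets that are not separated is $O(q^2s/\ell)$. Thus $\pi_q\le\pi_q^{1/2}\lesssim q\ell^{-1/4}$. Choose the signs $\theta_k$ independently and uniformly. Cross terms have mean zero, so (\ref{eq:infl}) gives
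\[
\mathbb E\|PZ\|_2^2=\sum_{\#S\ge2}a_{\#S}^2\|Py_S\|_2^2\le\sum_{q\ge2}\omega_q\pi_q\lesssim L^2\ell^{-1/4}.
\]
Fix signs for which $\|PZ\|_2^2$ is at most its mean. Since $|Z|\le2L|\Theta|$, unconditionality in $L_{2p'}$ gives $\|PZ\|_{2p'}\lesssim L$. As $2<p'<2p'$, H\"older's inequality shows that $\|PZ\|_{p'}\to0$ as $\ell\to\infty$.

Define $g$ by $Jg=F(\Theta)-PZ$. For large $\ell$ we have $\|Jg-J\Theta\|_{p'}\le2\tau$. This gives $\|g-\Theta\|\le\eta$ if $\tau$ was chosen small enough in terms of $\eta$. For a basis function $\psi$ in the range of $P$,
\[
|\ip{Jg}{\psi}|=|\kappa\ip{\Theta}{\psi}|\le L\lambda^{-1/2}2^{-\ell/p'}=LM^{-1/p'}\lambda^{1/2-1/p}.
\]
For any other basis function,
\[
|\ip{Jg}{\psi}|=|\ip{F(\Theta)}{\psi}|\le L\lambda^{1/2}2^{-(\ell+s)/p'} .
\]
The second bound is smaller than the first for large $\ell$, because $\lambda2^{-s/p'}\to0$.
\end{pf}

Finally, we need an unconditional basis that contains the Rademacher functions. Let $\mathcal W$ consist of the constant $1$ and all products $\rho_jH$, where $j\ge0$ and $H\in\cH$ is constant on the dyadic intervals of length $2^{-j}$.

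\begin{lemma} \label{lem:rad}
The system $\mathcal W$ is a normalized unconditional basis of $L_p[0,1]$. If $s$ is large enough in terms of $k$, then $\zeta_k=k^{-1/2}(\rho_s+\cdots+\rho_{s+k-1})$ satisfies, with respect to $\mathcal W$,
\[
\|\zeta_k\|\asymp1,\qquad|\zeta_k|_1=k^{1/2},\qquad\sigma_{\lfloor k/2\rfloor}(\zeta_k)\gtrsim1,\qquad\gamma(\zeta_k)\lesssim k^{-1/2}.
\]
\end{lemma}
\begin{pf}
For fixed $j$, the products $\rho_jH$ span the same space as the $H_I$ with $|I|=2^{-j}$, so $\mathcal W$ is complete. Let $v_j=\sum_Hc_{j,H}H$. Apply the dyadic martingale square function inequality, first for scalar functions and then for $\ell_2$-valued functions. It gives
\[
\Big\|\sum_j\rho_jv_j\Big\|\asymp\Big\|\Big(\sum_jv_j^2\Big)^{1/2}\Big\|\asymp\Big\|\Big(\sum_{j,H}c_{j,H}^2H^2\Big)^{1/2}\Big\| .
\]
The last expression does not depend on the signs of the coefficients, which proves unconditionality. The first three properties of $\zeta_k$ follow from its definition, unconditionality and Khintchine's inequality.

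The function $J\zeta_k$ has period $2^{-s}$ and mean zero. It is therefore orthogonal to $1$ and to every $\rho_jH$ with $j<s$. Now let $j\ge s$. By symmetry and independence, $\ip{J\zeta_k}{\rho_j}$ is $k^{-1/2}\|\zeta_k\|^p$ if $j<s+k$, and is zero otherwise. If $|I|>2^{-s}$, then $\ip{J\zeta_k}{\rho_jH_I}=0$, because $\rho_jJ\zeta_k$ has period $2^{-s}$. If $|I|\le2^{-s}$, then $|\ip{J\zeta_k}{\rho_jH_I}|\le k^{(p-1)/2}2^{-s/p'}$, which is at most $k^{-1/2}$ for large $s$.
\end{pf}

\end{document}
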